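\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cla}[Thm]{Claim}

\newcommand{\GF}{\ensuremath{\mathrm{GF}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dtext}[1]{\textbf{#1}}

\begin{document}

\title[Barriers and Local Minima: A Short Proof]%
{Barriers and Local Minima\\ in Random Regular Landscapes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaski showed that the energy landscape of a random $k$-regular system of
linear equations modulo~2, with $k\geq 3$, typically has $O(1)$ ground
states and $2^{\Omega(n)}$ local minima, each cut off from every ground
state by an $\Omega(n)$ energy barrier. We give a short elementary proof.
The ground states are counted with the inequality of arithmetic and
geometric means and Chebyshev's inequality, which replace the saddle point
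and local limit analysis. The local minima are obtained all at once, as
solutions of the system with a well-spaced set of equations deleted. The
same estimates extend Kaski's exponential lower bound for the focused
random walk from $k\geq 6$ to $k\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Local search tries to satisfy a set of constraints by changing one variable
at a time, usually guided by the number of constraints still violated.
Sparse linear systems show how misleading this guidance can be.

Consider a system $Ax\equiv 0\pmod 2$ in $n$ variables. Its
\dtext{energy landscape} has the $2^n$ assignments as \dtext{states}, and
the \dtext{energy} $E(s)$ counts the equations that $s$ violates. A
\dtext{walk} moves between states by flipping one variable per step. A
\dtext{ground state} has energy zero. A \dtext{local minimum} has positive
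energy, and every flip strictly increases it. The \dtext{energy barrier}
separating $s$ from $t$ is the least $b$ for which some walk from $s$ to $t$
never exceeds energy $E(s)+b$. The \dtext{focused random walk} \cite{Papa91}
repeatedly picks a uniformly random violated equation and flips a uniformly
random variable in it.

Kaski \cite{Kask06} proved that random regular systems have few ground
states and exponentially many deep local minima. Writing each equation as
$2^{k-1}$ clauses preserves the energy, so the same landscapes occur in
$k$-SAT. The proof in \cite{Kask06} rests on a substantial asymptotic
analysis. Our purpose is to show that this analysis can be avoided.

\subsection{Statement of Results}
The integer $k\geq 3$ is fixed and $n$ is large. Implied constants may
depend on $k$, and on $\epsilon$ where it occurs. A \dtext{random
$k$-regular matrix} is drawn uniformly from the $n\times n$ 0/1 matrices
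with exactly $k$ ones in each row and each column. The main theorem of
\cite{Kask06} reads as follows.

\begin{Thm}[Energy barriers and local minima]
\label{thm:main}
Fix $k\geq 3$ and $\epsilon>0$, and let $A$ be a random $k$-regular matrix.
With probability at least $1-\epsilon$, the landscape of
$Ax\equiv 0\pmod 2$ has
\begin{itemize}
\item[(i)] $O(1)$ ground states;
\item[(ii)] Hamming distance $\Omega(n)$ and an $\Omega(n)$ energy barrier
between every two distinct ground states;
\item[(iii)] $2^{\Omega(n)}$ local minima, each with an $\Omega(n)$ energy
barrier separating it from every ground state.
\end{itemize}
\end{Thm}

Our proof gives a little more: the local minima in (iii) are also separated
from one another by $\Omega(n)$ barriers. The next result is proved in
\cite{Kask06} for $k\geq 6$. It is not needed for Theorem~\ref{thm:main}.

\begin{Thm}[Lower bound for focused random walk]
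\label{thm:walk}
Fix $k\geq 4$ and $\epsilon>0$. With probability at least $1-\epsilon$, a
random $k$-regular matrix is such that the focused random walk from a
uniformly random state takes $2^{\Omega(n)}$ steps in expectation to reach a
ground state.
\end{Thm}

Both theorems follow from two first-moment estimates, which we prove from
scratch. The first is the main difficulty in \cite{Kask06}.

\begin{Thm}
\label{thm:kernel}
A random $k$-regular matrix $A$ satisfies $\Ex\,|\ker A|=O(1)$, the kernel
being taken over $\GF(2)$.
\end{Thm}

The second is a standard expansion property. Let $W(x)$ be the number of
ones in $x$, and let $N(x)$ be the number of equations containing a variable
that is $1$ in $x$.

\begin{Thm}
\label{thm:expansion}
There is a constant $0<\beta<1/k$ such that, for a random $k$-regular
matrix, the expected number of vectors $x$ with
\begin{equation}
\label{eq:bad}
0<W(x)\leq\beta n\qquad\text{and}\qquad N(x)\leq (k-\tfrac54)W(x)
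\end{equation}
is $o(1)$.
\end{Thm}

We fix this $\beta$ throughout and call a vector satisfying \eqref{eq:bad}
\dtext{bad}.

\subsection{Connections and Related Work}
In \cite{Kask06}, Theorem~\ref{thm:kernel} is proved by splitting a sum over
weights into five ranges. These are treated with a local limit law for
powers of polynomials, a saddle point bound, a polynomial inequality, and a
convexity argument. Later work on singularity and cokernels of random
regular matrices gives sharp estimates of the same kind over other fields
and groups. Huang \cite{Huan18a,Huan18b} and Nguyen and Pan \cite{NgPa23}
combine a local central limit theorem with a large deviation estimate.
M\'esz\'aros \cite{Mesz18} proves a mixing theorem for sums of random
permutation matrices. These analyses identify limiting constants, which ours
does not, and which Theorem~\ref{thm:main} does not require.

The closest precursor of our count is Huang's use of the inequality of
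arithmetic and geometric means \cite[\S3.2]{Huan18a}. He applies it to a
single equation, averaging over the choice of a dependent coordinate, to
show that a rate function is nonpositive. Lemma~\ref{lem:amgm} applies this
idea to all the equations at once and keeps the constraint on the total
weight. The resulting bound is a \emph{probability}, and these probabilities
can be summed by Chebyshev's inequality. No distinction between central and
large deviation ranges is then needed.

From \cite{Kask06} we take two observations about the landscape: violated
equations with no common variable give a local minimum, and expansion puts a
wall around a ground state. Placke et al.\ \cite{PSBRK25} use linearity to
put such a wall around every state of low energy, as we do in
Claim~\ref{cla:barrier}. They count the resulting valleys under a strong
expansion hypothesis, which they verify for large degrees. For all $k\geq3$,
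the minima in \cite{Kask06} are built by Gaussian elimination, an
independent set in an auxiliary graph, and two pigeonhole arguments. We
replace this construction by the definition of one subspace.

The union bound for Theorem~\ref{thm:expansion} is the usual one
\cite{HoLW06,SiSp96}. The proof of Theorem~\ref{thm:walk} is the drift
argument of \cite{Kask06} with a sharper one-step estimate.

\subsection{Organization}
Notation and two classical tools are collected in \S\ref{sect:prelim}. We
prove Theorem~\ref{thm:kernel} in \S\ref{sect:kernel}, and
Theorems~\ref{thm:main} and~\ref{thm:walk} in \S\ref{sect:topo}. The
appendix contains the union bound for Theorem~\ref{thm:expansion}.

\section{Preliminaries}
\label{sect:prelim}

\subsection{Conventions}
States are vectors in $\GF(2)^n$. We call $W(x)$ the \dtext{weight} of $x$,
so that $E(x)=W(Ax)$ and the Hamming distance is $D(s,t)=W(s+t)$. The rows
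and columns of $A$ are called equations and variables. The \dtext{support}
of $x$ is the set of variables equal to $1$.

The support of $x$ has $kW(x)$ occurrences in $N(x)$ equations. At least
$2N(x)-kW(x)$ of these equations therefore meet it exactly once, and these
are violated. Hence, if $0<W(x)\leq\beta n$ and $x$ is not bad, then
\begin{equation}
\label{eq:energy}
E(x)>(k-\tfrac52)W(x)\geq \tfrac12W(x).
\end{equation}

\subsection{Asymptotics}
Fix $0<\alpha<1/2$. Suppose that $p=w/n$ and $q$ both lie in
$[\alpha,1-\alpha]$, and that $|p-q|\leq n^{-1/2}$. Then, uniformly,
\begin{equation}
\label{eq:ratio}
\binom{n}{w}\binom{kn}{kw}^{-1}=O(1)\cdot\bigl(q^w(1-q)^{n-w}\bigr)^{k-1}.
\end{equation}
Indeed, Stirling's formula gives
$\binom{an}{aw}=\Theta(n^{-1/2})\bigl(p^w(1-p)^{n-w}\bigr)^{-a}$ for $a=1$
and $a=k$, which proves the case $q=p$. Replacing $p$ by $q$ costs a bounded
factor, since $y\leq e^{y-1}$ implies
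\[
\Bigl(\frac pq\Bigr)^{w}\Bigl(\frac{1-p}{1-q}\Bigr)^{n-w}
\leq\exp\biggl(\frac{n(p-q)^2}{q(1-q)}\biggr)\leq\exp(\alpha^{-2}).
\]

\subsection{The Configuration Model}
\label{sect:config}
Take an $n\times k$ array of slots, with one row for each equation, and take
$k$ labeled copies of each variable. A \dtext{configuration} places the $kn$
copies bijectively in the slots. It is \dtext{simple} if no row receives two
copies of one variable. A simple configuration determines a $k$-regular
matrix, and each such matrix arises from $(k!)^{2n}$ of them. We use the
following classical fact \cite{BeBK72,Onei69}.

\begin{Thm}
\label{thm:simple}
For fixed $k$, the probability that a uniformly random configuration is
simple tends to $\exp(-(k-1)^2/2)$.
\end{Thm}

Conditioning on simplicity thus multiplies the expectation of a nonnegative
random variable by at most a constant. We may therefore bound expected
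counts using a uniformly random configuration.

Given a vector $x$, fill each slot with the value of its variable to obtain
a 0/1 array $M(x)$. If $W(x)=w$, then \emph{$M(x)$ is uniformly distributed
over the $\binom{kn}{kw}$ arrays with $kw$ ones}. Call an array \dtext{even}
if all its row sums are even. For a simple configuration, $Ax=0$ exactly
when $M(x)$ is even, and $N(x)$ is the number of nonzero rows of $M(x)$.

\section{Expected Size of the Kernel}
\label{sect:kernel}

The idea is to generate an even array from $k-1$ columns of independent bits
of density $q$ and one parity column. The parity column has density closer
to $1/2$ than the others. The whole array is therefore unlikely to have
density near $q$, unless $q=1/2+O(n^{-1/2})$.

Let $B(w)$ be the number of even arrays with $kw$ ones. For $0<q<1$ and
$1\leq\ell\leq k$, let $P_\ell$ be the following distribution on even arrays.
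The entries outside column $\ell$ are independent and equal $1$ with
probability $q$, and column $\ell$ is chosen to make every row even. Let
$T_q$ be the total number of ones. Its distribution does not depend on
$\ell$.

\begin{Lem}
\label{lem:amgm}
For all $0<q<1$ and $0\leq w\leq n$,
\[
B(w)\bigl(q^w(1-q)^{n-w}\bigr)^{k-1}\leq\Pr(T_q=kw).
\]
\end{Lem}

\begin{proof}
Let $M$ be an even array with $kw$ ones. Each entry of $M$ contributes a
factor, $q$ for a one and $1-q$ for a zero, to exactly $k-1$ of the
probabilities $P_1(M),\ldots,P_k(M)$. By the inequality of arithmetic and
geometric means,
\[
\bigl(q^w(1-q)^{n-w}\bigr)^{k-1}
=\biggl(\prod_{\ell=1}^kP_\ell(M)\biggr)^{1/k}
\leq\frac1k\sum_{\ell=1}^kP_\ell(M).
\]
Now sum over $M$.
\end{proof}

Put $t=1-2q$. An entry of the parity column equals $1$ with probability
$(1-t^{k-1})/2$, and $T_q$ is a sum of $n$ independent row sums in $[0,k]$.
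Hence
\begin{equation}
\label{eq:moments}
\Ex\,T_q=kqn+\frac n2\,(t-t^{k-1}),\qquad \operatorname{Var}T_q\leq k^2n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $\alpha=\beta/2$. By \eqref{eq:energy}, every nonzero kernel vector of
weight at most $\beta n$ is bad. So by Theorem~\ref{thm:expansion}, the
expected number of kernel vectors of weight at most $\beta n$ is $1+o(1)$.
The kernel vectors of weight above $(1-\alpha)n$ are no more numerous, since
adding one of them to each gives distinct kernel vectors of weight below
$\beta n$. By \S\ref{sect:config}, it remains to show that
\begin{equation}
\label{eq:goal}
\sum_{\alpha n\leq w\leq(1-\alpha)n}\binom nw\binom{kn}{kw}^{-1}B(w)=O(1).
\end{equation}

Round each $w/n$ toward $1/2$ to a point of the form $q=1/2+j/\sqrt n$ with
$j$ an integer. Then $q\in[\alpha,1-\alpha]$ and $|w-qn|\leq\sqrt n$. By
\eqref{eq:ratio} and Lemma~\ref{lem:amgm}, the term with index $w$ is
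$O(1)\Pr(T_q=kw)$. The terms belonging to a given $j$ thus add up to at most
\begin{equation}
\label{eq:window}
O(1)\cdot\Pr\bigl(|T_q-kqn|\leq k\sqrt n\,\bigr).
\end{equation}
Here $|t|=2|j|/\sqrt n\leq1-2\alpha$. Since $k\geq3$, \eqref{eq:moments}
gives
\[
|\Ex\,T_q-kqn|\geq\frac n2\,|t|\,(1-|t|)\geq2\alpha|j|\sqrt n.
\]
If $|j|\geq k/\alpha$, the event in \eqref{eq:window} forces
$|T_q-\Ex\,T_q|\geq\alpha|j|\sqrt n$. By Chebyshev's inequality, its
probability is then at most $k^2/(\alpha j)^2$. So \eqref{eq:window} is
$O(1/(1+j^2))$ uniformly in $j$, and summing over $j$ proves
\eqref{eq:goal}.
\end{proof}

\section{Topographical Properties}
\label{sect:topo}

By Theorems~\ref{thm:kernel} and~\ref{thm:expansion} and Markov's
inequality, with probability at least $1-\epsilon$ the kernel has size
$O(1)$ and there are no bad vectors. We fix a matrix $A$ with these two
properties and put $r=\lfloor\beta n\rfloor$.

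\subsection{Energy Barriers and Local Minima}
We delete a small, well-spaced set of equations and consider the solutions
of what remains. Deleting equations creates many solutions. The spacing
makes each new solution a local minimum and keeps the solutions far apart.

Form the bipartite graph joining each equation to its $k$ variables. At most
$k^6$ equations lie within graph distance $6$ of a given equation, since
each ends a walk of length exactly $6$ in this graph. We can therefore
choose greedily a set $S$ of $m=\lfloor\beta n/k^6\rfloor$ equations at
pairwise graph distances greater than $6$. Define
\[
V=\{x\in\GF(2)^n:\ x\text{ satisfies every equation outside }S\}.
\]
This is a subspace of dimension at least $m$. It contains all ground states,
and each of its states has energy at most $m$.

\begin{Cla}
\label{cla:minima}
Every state in $V$ of positive energy is a local minimum.
\end{Cla}

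\begin{proof}
A flip changes the status of $k$ equations, of which at most one lies in
$S$. The others were satisfied, so the energy rises by at least $k-2>0$.
\end{proof}

\begin{Cla}
\label{cla:distance}
Every nonzero $x\in V$ has $W(x)>\beta n$.
\end{Cla}

\begin{proof}
An equation $i\in S$ violated by $x$ contains a variable from the support of
$x$. This variable also occurs in an equation outside $S$. That equation is
satisfied, so it contains a second variable from the support. Both variables
are within graph distance $3$ of $i$, and no variable is that close to two
members of $S$. Hence $W(x)\geq2E(x)$, which by \eqref{eq:energy} rules out
$0<W(x)\leq\beta n$.
\end{proof}

\begin{Cla}
\label{cla:barrier}
If $u,v\in V$ are distinct, then $D(u,v)>\beta n$, and the energy barrier
separating $u$ from $v$ is at least $\beta n/4$.
\end{Cla}

\begin{proof}
Claim~\ref{cla:distance} applied to $u+v$ gives the distance. Any walk from
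$u$ to $v$ therefore visits a state $s$ with $W(s+u)=r$. By
\eqref{eq:energy}, $r/2<E(s+u)\leq E(s)+E(u)$. Thus, for large $n$,
\[
E(s)-E(u)>r/2-2E(u)\geq r/2-2m\geq\beta n/4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ground states form the kernel, which gives (i). They lie in $V$, so
Claim~\ref{cla:barrier} gives (ii). The other states of $V$ number at least
$2^m-O(1)=2^{\Omega(n)}$, and Claims~\ref{cla:minima}
and~\ref{cla:barrier} give (iii) for them.
\end{proof}

\subsection{Lower Bound for the Focused Random Walk}
Near a ground state, a typical violated equation has more correct variables
than incorrect ones, so the walk tends to move away.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
Fix a ground state $g$ and a state $s$ with $0<D(s,g)<r$, and put $x=s+g$.
Let $c_i$ be the number of variables of equation $i$ in the support of $x$.
Then $s$ violates equation $i$ exactly when $c_i$ is odd, and $E(s)=E(x)$.
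As $x$ is not bad,
\[
\sum_{c_i>0}(c_i-1)=kW(x)-N(x)<\tfrac54W(x).
\]
By \eqref{eq:energy} and $k\geq4$, the step from $s$ moves toward $g$ with
probability
\begin{equation}
\label{eq:drift}
\frac1{kE(x)}\sum_{c_i\text{ odd}}c_i
\leq\frac{E(x)+\frac54W(x)}{kE(x)}
\leq\frac1k+\frac{5/4}{k(k-5/2)}\leq\frac{11}{24}.
\end{equation}

Let $s_0,s_1,\ldots$ be the walk, held in place once it reaches a ground
state. Put $\rho=11/13$ and $f(s)=\rho^{\min(D(s,g),\,r)}$. From a state with
$0<D(s,g)<r$, a step does not increase $f$ in expectation, by
\eqref{eq:drift} and the identity
$\frac{11}{24}\rho^{-1}+\frac{13}{24}\rho=1$. From a state with
$D(s,g)\geq r$, the next value of $f$ is at most $\rho^{r-1}$. Each step
therefore adds at most $\rho^{r-1}$ to the expectation of $f$. Initially,
$\Ex f(s_0)\leq\rho^r+\Ex\rho^{D(s_0,g)}=\rho^r+(12/13)^n$. Hence
\[
\Pr(s_\tau=g)\leq\Ex f(s_\tau)\leq(12/13)^n+(\tau+1)\rho^{r-1}.
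\]
Take $\tau=\lfloor\rho^{-r/2}\rfloor=2^{\Omega(n)}$ and sum over the $O(1)$
ground states. With probability $1-o(1)$, the walk needs more than $\tau$
steps.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:expansion}}

Put $c=e^{k+1}k^{5/4}$ and $\beta=(2c)^{-4}<1/k$. For $1\leq w\leq\beta n$,
let $h=\lfloor(k-\frac54)w\rfloor$. Then $w\leq h\leq kw\leq n$ and
$kw-h\geq5w/4$.

We work in the configuration model of \S\ref{sect:config}. A vector $x$ of
weight $w$ is bad when the ones of $M(x)$ lie within some $h$ rows. For $h$
specified rows, this has probability
$\binom{kh}{kw}\binom{kn}{kw}^{-1}\leq(h/n)^{kw}$. Using
$\binom na\leq(en/a)^a$, the expected number of bad vectors of weight $w$ is
at most
\[
\binom nw\binom nh\Bigl(\frac hn\Bigr)^{kw}
\leq\Bigl(\frac{en}w\Bigr)^we^{h}\Bigl(\frac hn\Bigr)^{kw-h}
\leq\Bigl(\frac{en}w\Bigr)^we^{kw}\Bigl(\frac{kw}n\Bigr)^{5w/4}
=\Bigl(c\,(w/n)^{1/4}\Bigr)^w.
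\]
This is at most $2^{-w}$, and it tends to $0$ for each fixed $w$. By
dominated convergence, the sum over $1\leq w\leq\beta n$ is $o(1)$.\qed

\end{document}
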